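# Ising and tricritical Ising vectors in lattice vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Ising vectors of $V_L$ and of $V_L^+$ for every positive definite even lattice $L$. The previous classification covered $V_L^+$ for lattices without roots. For $L$ without roots we also classify the simple Virasoro vectors of central charge $7/10$ in $V_L$. There are exactly five types, of ranks $2,7,8,12,17$. The last does not arise from a 2A-algebra in $V_L$.

## 1. Introduction

We work over $\mathbb C$. Let $L$ be a positive definite even lattice. A *root* is a vector of norm $\langle\alpha,\alpha\rangle=2$, and $L^{(4)}$ is the set of vectors of norm $4$. Let $\theta$ be the standard lift of $-1$ to the lattice vertex operator algebra (VOA) $V_L$, with fixed subalgebra $V_L^+$. For a VOA $V$, let $\operatorname{Inn}(V)$ be the group generated by the $\exp x_{(0)}$, $x\in V_1$.

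A weight two vector is a *simple Virasoro vector* of central charge $c$ if it is the conformal vector of a subalgebra isomorphic to the simple Virasoro VOA $\mathcal L(c,0)$. It is an *Ising vector* if $c=1/2$ and a *tricritical vector* if $c=7/10$.

Let $M\subset L$ be isometric to $\sqrt2R$, where $R$ is an irreducible root lattice with Coxeter number $h$. Choose the $e^\alpha$, $\alpha\in M$, multiplicatively, and let $\omega_M$ be the conformal vector of $V_M$. For $\chi\in\operatorname{Hom}(M,\mathbb C^\times)$ put
$$e_{M,\chi}=\frac1{h+2}\Big(2\omega_M+\sum_{\alpha\in M^{(4)}}\chi(\alpha)e^\alpha\Big),\qquad e_M=e_{M,1}.$$
This is an Ising vector for $R=A_1,E_8$ and a tricritical vector for $R=E_7$ [DMZ, DLMN]. It lies in $V_L^+$ exactly when $\chi^2=1$. Let $\mathcal S(L)$ be the set of sublattices isometric to $\sqrt2A_1$ or $\sqrt2E_8$.

### Previous results

Lam, Sakuma and Yamauchi [LSY] conjectured that, for $L$ without roots, every Ising vector of $V_L^+$ is some $e_{M,\chi}$ with $M\in\mathcal S(L)$. They proved this for root lattices scaled by $\sqrt2$. Lam and Shimakura [LS] proved it for the Leech lattice $\Lambda$. Shimakura [Sh] proved the whole conjecture, and his is the strongest general result I know. He notes that if $L$ has roots, $V_L^+$ may have infinitely many Ising vectors. For unimodular lattices of rank at most $24$ there is related work on duality defects [BKN] and on self-dual superalgebras [HM].

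### New results

The first two theorems remove both hypotheses of [Sh]: invariance under $\theta$ and absence of roots. Their proofs do not use the earlier classifications.

**Theorem A.** *Let $L$ be any positive definite even lattice.*

1. *Every Ising vector of $V_L$ is conjugate under $\operatorname{Inn}(V_L)$ to $e_M$ for a primitive sublattice $M\in\mathcal S(L)$.*
2. *The map $M\mapsto e_M$ induces a bijection from the $O(L)$-orbits of primitive members of $\mathcal S(L)$ to the $\operatorname{Aut}(V_L)$-orbits of Ising vectors.*
3. *If $L$ has no roots, the Ising vectors of $V_L$ are exactly the $e_{M,\chi}$ with $M\in\mathcal S(L)$.*

**Theorem B.** *For any positive definite even lattice $L$, every Ising vector of $V_L^+$ is conjugate under $\operatorname{Inn}(V_L^+)$ to some $e_{M,\chi}$ with $M\in\mathcal S(L)$ and $\chi^2=1$.*

The third theorem treats the next central charge in the unitary series. The *support* of $v\in V_L$ is the set of $\alpha\ne0$ at which $v$ has a nonzero component in the $L$-grading. The *support lattice* $S(v)$ is the lattice it generates. We need two more lattices.

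- $\mathrm{DIH}_4(12)$ is the sum $E+E'$ of two copies of $\sqrt2E_8$ meeting in $D\cong\sqrt2D_4$, where the orthogonal complements of $D$ in $E$ and in $E'$ are orthogonal to each other. It has no roots [GL].
- $\Lambda_{17}$ is the even sublattice of $\mathbb Z\perp O_{16}$, where $O_{16}$ is the odd Barnes–Wall lattice of minimum $3$.

**Theorem C.** *Let $L$ have no roots, and let $f\in V_L$ be a tricritical vector. Then $K=S(f)$ is one of the following lattices, and $f\in V_K$.*

| $K$ | eigenvalues of $f_{(1)}$ on $(V_K)_1$ |
|---|---|
| $\sqrt2A_2$ | $1/10$, $3/5$ |
| $\sqrt2E_7$ | $1/10$ (7 times) |
| $\sqrt2E_8$ | $7/16$, $3/80$ (7 times) |
| $\mathrm{DIH}_4(12)$ | $1/10$ (4 times), $3/80$ (8 times) |
| $\Lambda_{17}$ | $1/10$, $3/80$ (16 times) |

*For each of these five lattices $K$, tricritical vectors with support lattice $K$ exist and form a single $\operatorname{Aut}(V_K)$-orbit.*

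We also count the Ising vectors in fixed-point-free cyclic orbifolds (Corollary 3.2), and bound the rank of the support lattice throughout the unitary series (Corollary 2.2). Both corollaries concern lattices without roots.

The starting point is that a Virasoro vector acts on the weight one space with trace $c$ on a Cartan subalgebra. For Ising vectors this leaves only two possible spectra.

## 2. The action on the weight one space

Write $V=V_L$, $\mathfrak g=V_1$ and $\mathfrak h=\mathbb C\otimes L$. The Lie algebra $\mathfrak g$ is reductive, with Cartan subalgebra $\mathfrak h$ and nondegenerate form $\langle x,y\rangle\mathbf 1=x_{(1)}y$. The modes of the conformal vector $\omega$ are $L_n$. The invariant form on $V$ with $(\mathbf 1,\mathbf 1)=1$ is $(\ ,\ )$. On $V_2$ we write $a\cdot b=a_{(1)}b$.

Isometries of $L$ lift to $V_L$. The automorphisms trivial on $\mathfrak h$ form the torus $T=\operatorname{Hom}(L,\mathbb C^\times)$ [FLM, DN]. Since $t\theta t^{-1}=t^2\theta$, every automorphism acting as $-1$ on $\mathfrak h$ is $T$-conjugate to $\theta$.

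Let $e$ be a simple Virasoro vector of central charge $c=c_m=1-\frac6{(m+2)(m+3)}$, $m\ge1$, and put $\ell_n=e_{(n+1)}$. Then $V$ is a direct sum of unitary modules $\mathcal L(c,h)$ [W, DLM]. Write $V[h]$ for the isotypic components. The fusion rules give Miyamoto's automorphisms $\tau=\tau_e$ of $V$ and $\sigma=\sigma_e$ of $V^\tau$ [Mi], which act on the $V[h]$ as follows.

| $c$ | $\tau=1,\ \sigma=1$ | $\tau=1,\ \sigma=-1$ | $\tau=-1$ |
|---|---|---|---|
| $1/2$ | $0$ | $1/2$ | $1/16$ |
| $7/10$ | $0,\ 3/5$ | $1/10,\ 3/2$ | $3/80,\ 7/16$ |

For $e=e_{\mathbb Z\beta,\chi}$ we have $\tau=(-1)^{\beta(0)}$. For $e=e_E$ with $E\cong\sqrt2E_8$ we have $\tau=\theta$ on $V_E$; see [LS, §3].

**Lemma 2.1.** *Let $A=\ell_0|_{\mathfrak g}$.*

1. *We have $\ell_1\mathfrak g=0$, $L_1e=0$ and $x_{(1)}e=Ax$ for $x\in\mathfrak g$. The operator $A$ is symmetric and acts as $h$ on $\mathfrak g\cap V[h]$.*
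2. *If $\mathfrak h$ is $A$-stable, then $\operatorname{tr}(A|_{\mathfrak h})=c$.*
3. *If $1$ is not an eigenvalue of $A$, then $S(e)^\perp=\mathfrak h\cap\ker A$ and $e\in V_{S(e)}$.*

*Proof.* (1) Give the Virasoro module $V$ a positive definite contravariant Hermitian form. Since $\ell_{-1}\mathbf 1=0$, the vacuum is orthogonal to $\ell_1V$. As $\ell_1\mathfrak g\subset\mathbb C\mathbf 1$, we get $\ell_1\mathfrak g=0$. So $\mathfrak g$ is spanned by highest weight vectors. Skew-symmetry gives
$$x_{(2)}e=0,\qquad x_{(1)}e=Ax,\qquad x_{(0)}e=L_{-1}Ax-\ell_{-1}x.\tag{1}$$
Hence $x_{(1)}L_1e=L_1x_{(1)}e+x_{(2)}e=0$ for all $x\in\mathfrak g$, so $L_1e=0$. Also $[x_{(1)},y_{(1)}]e=[x,y]_{(2)}e=0$, so $A$ is symmetric.

(2) Since $L_1e=0$, the vectors $e$ and $\omega-e$ commute [FZ, Theorem 5.1]. Thus $L_2e=\frac c2\mathbf 1$. On the other hand, $\omega=\frac12\sum h_i(-1)^2\mathbf 1$ for an orthonormal basis of $\mathfrak h$. So (1) gives $L_2e=\frac12\sum\langle h_i,Ah_i\rangle\mathbf 1$.

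(3) By (1), $\ell_1x_{(0)}e=2A(A-1)x$. So $x_{(0)}e=0$ implies $Ax=0$. Conversely, $Ax=0$ implies $\ell_{-1}x=0$, and then $x_{(n)}e=0$ for all $n\ge0$. This proves the equality. It also shows that $e$ commutes with the Heisenberg algebra of $S(e)^\perp$, so $e\in V_{S(e)}$. ∎

If $L$ has no roots, then $\mathfrak g=\mathfrak h$ and the eigenvalues of $A$ are nonnegative with sum $c<1$. So the whole lemma applies.

**Corollary 2.2.** *If $L$ has no roots, then $\operatorname{rank}S(e)\le\frac43m(m+5)$.*

*Proof.* The rank of $S(e)$ is the rank of $A$. The trace of $A$ is $\frac{m(m+5)}{(m+2)(m+3)}$, and the least positive highest weight is $\frac3{4(m+2)(m+3)}$. ∎

### Formulas for lattices without roots

Assume for the rest of this section that $L$ has no roots. For $\alpha\in L^{(4)}$, normalize $e^{-\alpha}=\theta e^\alpha$, so that $(e^\alpha,e^{-\alpha})=1$. For a symmetric operator $B$ on $\mathfrak h$, put $q(B)=\frac12\sum B_{ij}h_i(-1)h_j(-1)\mathbf 1$. Then $(q(B),q(B'))=\frac12\operatorname{tr}BB'$. Lemma 2.1 gives
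$$e=q(A)+\sum_{\alpha\in L^{(4)}}c_\alpha e^\alpha .$$
Put $w_\alpha=c_\alpha c_{-\alpha}$. The lattice vertex operators give
$$\ell_0q(B)=q(AB+BA)+\tfrac12\sum_\alpha\langle B\alpha,\alpha\rangle c_\alpha e^\alpha,\qquad \ell_1q(B)=0,\tag{2}$$
$$\begin{aligned}\ell_0e^\alpha&=\tfrac12\langle A\alpha,\alpha\rangle e^\alpha+\tfrac12c_{-\alpha}\big(\alpha(-1)^2-\alpha(-2)\big)\mathbf 1+\sum_{\langle\beta,\alpha\rangle=-2}c_\beta\, e^\beta e^\alpha,\\ \ell_1e^\alpha&=-c_{-\alpha}\,\alpha.\end{aligned}\tag{3}$$
The Heisenberg component of $e\cdot e=2e$ is
$$\sum_\alpha w_\alpha\langle\alpha,y\rangle^2=2\langle A(1-A)y,y\rangle\qquad(y\in\mathfrak h).\tag{4}$$
Finally, $V_2$ is the direct sum of $\mathbb Ce$, $\ell_{-1}\mathfrak h$, and a space spanned by highest weight vectors for the $\ell_n$. Hence for $\lambda>0$,
$$\ell_0=\lambda+\frac1{2\lambda}\ell_{-1}\ell_1\quad\text{on }V_2\cap V[\lambda].\tag{5}$$

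The next lemma tests (5) on odd vectors. A similar use of $\tau$-odd vectors appears in [Sh, §2].

**Lemma 2.3.** *Let $L$ have rank $n$ and no roots, and suppose $A=\lambda\,\mathrm{id}$. Suppose an automorphism $s$ fixes $e$ and acts as $-1$ on $\mathfrak h$, and that its $(-1)$-eigenspace in $V_2$ lies in $V[\lambda]$. Then $L^{(4)}/\sqrt2$ is a simply laced root system of rank $n$ with $2n(\lambda^{-1}-1)$ roots. Moreover $e$ is $T$-conjugate to $\lambda\omega+\frac\lambda2\sum_{\alpha\in L^{(4)}}e^\alpha$, with the $e^\alpha$ chosen multiplicatively.*

*Proof.* Conjugate by $T$ so that $s=\theta$. Then $c_\alpha=c_{-\alpha}$. Put $F_\alpha=e^\alpha-e^{-\alpha}$, so that $\ell_1F_\alpha=-2c_\alpha\alpha$. By (1) and (5), the coefficient of $e^\beta$ in $(\ell_0-\lambda)F_\alpha$ is
$$\lambda^{-1}\langle\alpha,\beta\rangle c_\alpha c_\beta .$$
We compare this with (3).

For $\beta=\alpha$, (3) gives the coefficient $\lambda$. So $c_\alpha^2=\lambda^2/4$ for every $\alpha\in L^{(4)}$. For $\langle\alpha,\beta\rangle=\pm1$, (3) gives the coefficient $0$, so this inner product cannot occur. Inner product $\pm3$ would produce a root. Thus $L^{(4)}/\sqrt2$ is the root system of an even lattice. Taking the trace in (4) gives $\lambda^2|L^{(4)}|=2n\lambda(1-\lambda)$, and (4) also shows that the rank is $n$.

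Now choose the $e^\alpha$ multiplicatively on the span of $L^{(4)}$, and put $\chi(\alpha)=2c_\alpha/\lambda=\pm1$. For $\langle\alpha,\beta\rangle=2$ the comparison gives $\chi(\beta-\alpha)=\chi(\alpha)\chi(\beta)$. By induction on height, $\chi$ is the restriction of a character of that span. This character extends to an element of $T$. ∎

## 3. Proof of Theorem A

Let $\mathfrak m$ be a reductive Lie algebra and $s$ an automorphism with $s^2=1$. Write $\mathfrak m^{\pm s}$ for its eigenspaces. A subspace is *toral* if it is abelian and consists of ad-semisimple elements. A *Cartan subspace* for $s$ is a maximal toral subspace of $\mathfrak m^{-s}$. We use two standard facts [He, Ch. X, §5], [KR].

- **(L1)** The subalgebra $\mathfrak m^s$ is reductive in $\mathfrak m$. The centralizer in $\mathfrak m$ of a Cartan subalgebra of $\mathfrak m^s$ is a Cartan subalgebra of $\mathfrak m$.
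- **(L2)** All Cartan subspaces for $s$ are conjugate under the group generated by $\exp\operatorname{ad}\mathfrak m^s$. They are nonzero if $s\neq1$.

**Lemma 3.1.** *Let $e\in V_L$ be an Ising vector such that $\mathfrak h$ is $A$-stable, and put $K=L\cap A\mathfrak h$. Then one of the following holds.*

- *(a) $e=e_{M,\chi}$ with $M\cong\sqrt2A_1$.*
- *(b) $K$ has rank $8$, $e\in V_K$, and $A=\frac1{16}$ on $\mathbb CK=A\mathfrak h$.*

*Proof.* Let $a$ and $b$ be the multiplicities of $\frac12$ and $\frac1{16}$ on $\mathfrak h$. By Lemma 2.1, $S(e)$ spans $A\mathfrak h$, $e\in V_{S(e)}$, and
$$\frac a2+\frac b{16}=\frac12 .$$
So $(a,b)$ is $(0,8)$ or $(1,0)$. The first case is (b).

In the second case $S(e)=\mathbb Z\alpha$, with $\alpha$ of norm $2$ or $4$. In $V_{A_1}$ the only weight two vectors killed by $L_1$ are the multiples of $\omega$. These have empty support, so the norm is $4$. Formula (4) in $V_{\mathbb Z\alpha}$ gives $c_\alpha c_{-\alpha}=\frac1{16}$, which is (a). ∎

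*Proof of (1).* Let $\mathfrak g_0=\ker A=(\mathfrak g^\tau)^\sigma$, and choose a Cartan subalgebra $\mathfrak t_0$ of $\mathfrak g_0$. Let $\mathfrak t'$ be its centralizer in $\mathfrak g^\tau$, and let $\mathfrak t$ be the centralizer of $\mathfrak t'$ in $\mathfrak g$.

By (L1), $\mathfrak t'$ is a $\sigma$-stable Cartan subalgebra of $\mathfrak g^\tau$, and $\mathfrak t$ is a $\tau$-stable Cartan subalgebra of $\mathfrak g$ with $\mathfrak t^\tau=\mathfrak t'$. Since $\tau$ and $\sigma$ separate the three eigenvalues of $A$, the space $\mathfrak t$ is $A$-stable. After an inner automorphism we may assume $\mathfrak t=\mathfrak h$.

Apply Lemma 3.1. In case (a), $e$ is $T$-conjugate to $e_M$, and $M$ is primitive because $L$ is even.

In case (b), $\mathfrak t'=K^\perp$. A root $\alpha\in K$ would give an element $e^\alpha\notin\mathfrak h$ centralizing $\mathfrak t'$. So $K$ has no roots. Apply Lemma 2.3 to $V_K$ with $s=\tau$ and $\lambda=\frac1{16}$. The root system has rank $8$ and $240$ roots, so it is $E_8$. Thus $e$ is $T$-conjugate to $e_E$, where $E\cong\sqrt2E_8$ and $E\subset K\subset E^*$. Every nontrivial coset of $E$ in $E^*=\frac12E$ contains a vector of norm $1$ or $2$. Hence $E=K$, which is primitive.

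*Proof of (2).* Isometries of $L$ lift, so the map on orbits is well defined. It is surjective by (1).

Let $M\in\mathcal S(L)$ be primitive. No root of $L$ lies in $\mathbb CM$, so the centralizer of $M^\perp\subset\mathfrak h$ in $\mathfrak g$ is $\mathfrak h$. By Lemma 2.1(3), $M^\perp$ is therefore a Cartan subalgebra of the algebra $\mathfrak g_0$ attached to $e_M$.

Suppose $ge_M=e_{M'}$ with $M'$ also primitive. The group generated by $\exp\mathfrak g_0$ fixes $e_M$ and is transitive on the Cartan subalgebras of $\mathfrak g_0$. So we may assume $gM^\perp=M'^\perp$. Taking centralizers gives $g\mathfrak h=\mathfrak h$. Hence $g$ induces an isometry of $L$ carrying $M$ to $M'$.

*Proof of (3).* If $L$ has no roots, then $\operatorname{Inn}(V_L)=T$. ∎

**Corollary 3.2.** *Let $L$ have no roots. Suppose $\hat g\in\operatorname{Aut}(V_L)$ induces an isometry $g$ with no nonzero fixed vector. Then the number of Ising vectors in $V_L^{\hat g}$ is*
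$$\sum_{M\in\mathcal S(L),\ gM=M}\det(1-g|_M).$$

*Proof.* A fixed vector $e_{M,\chi}$ has $gM=M$. For such $M$, the automorphism $\hat g$ acts on the parameter $\chi$ by $\chi\mapsto\chi_0\cdot(\chi\circ g^{-1})$, for some $\chi_0$. The fixed points form a fibre of an isogeny of tori of degree $\det(1-g|_M)$. ∎

For $\hat g=\theta$ this recovers the counts in [LS] and [Sh].

## 4. Proof of Theorem B

**Lemma 4.1.** *Let $s,\theta$ be commuting automorphisms of a reductive Lie algebra $\mathfrak m$ with $s^2=\theta^2=1$. Let $\mathfrak a'$ be a Cartan subspace for $\theta$ in $\mathfrak m^s$. Then $\mathfrak a'=\mathfrak a^s$ for some $s$-stable Cartan subspace $\mathfrak a$ for $\theta$ in $\mathfrak m$.*

*Proof.* This is standard. Choose $\mathfrak a\supset\mathfrak a'$ maximal among the $s$-stable toral subspaces of $\mathfrak m^{-\theta}$. Let $\mathfrak c$ be its centralizer, and put $\mathfrak d=[\mathfrak c,\mathfrak c]$.

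If $\theta\ne1$ on $\mathfrak d$, then $\theta\neq1$ on $\mathfrak d^s$ or on $\mathfrak d^{s\theta}$. By (L1) and (L2), $\mathfrak d^{-\theta}$ then contains a nonzero semisimple eigenvector of $s$. This contradicts maximality. So $\mathfrak c^{-\theta}$ is central in $\mathfrak c$, hence toral, hence equal to $\mathfrak a$. Thus $\mathfrak a$ is a Cartan subspace, and $\mathfrak a^s=\mathfrak a'$ by maximality of $\mathfrak a'$. ∎

Let $e\in V_L^+$ be an Ising vector. Then $\theta$ commutes with $\tau$ and $\sigma$.

**Step 1: reduction to rank 8.** Lemma 4.1 gives a $\sigma$-stable Cartan subspace $\mathfrak a'$ for $\theta$ in $\mathfrak g^\tau$. It then gives a $\tau$-stable Cartan subspace $\mathfrak a$ for $\theta$ in $\mathfrak g$ with $\mathfrak a^\tau=\mathfrak a'$. So $\mathfrak a$ is $A$-stable. Since $\mathfrak h$ is also a Cartan subspace for $\theta$, we may conjugate by $\operatorname{Inn}(V_L^+)$ and assume $\mathfrak a=\mathfrak h$.

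In case (a) of Lemma 3.1 we are done. In case (b), if $K$ has no roots, we are done by Theorem A(3). So assume case (b) holds and $K$ has roots. Put $\mathfrak k=(V_K)_1$.

We claim that $\tau=\theta$ on $\mathfrak k$. Both are $-1$ on $\mathbb CK$ and they commute, so $\tau e^\alpha=\pm\theta e^\alpha$ for each root $\alpha\in K$. With the minus sign, $e^\alpha-\theta e^\alpha$ would be a semisimple element of $(\mathfrak g^\tau)^{-\theta}$ commuting with $\mathfrak a'=K^\perp$. This contradicts the maximality of $\mathfrak a'$ and proves the claim.

**Step 2: eight orthogonal roots.** Since $K$ has rank $8$ and has roots, it has no primitive sublattice $\sqrt2E_8$. By Theorem A there are $g\in\operatorname{Inn}(V_K)$ and $\beta\in K^{(4)}$ with $ge=e_{\mathbb Z\beta}$. Put $\tau'=g\tau g^{-1}=(-1)^{\beta(0)}$.

Choose a maximal set $\alpha_1,\dots,\alpha_r$ of mutually orthogonal roots of $K$ with $\langle\alpha_i,\beta\rangle$ odd. Let $\mathfrak b$ be the span of the $e^{\alpha_i}+\theta e^{\alpha_i}$. The $\alpha_i$ define commuting copies of $\mathfrak{sl}_2$, inside which $\mathfrak b$ is conjugate to $\sum\mathbb C\alpha_i$. So the centralizer of $\mathfrak b$ in $\mathfrak k$ is $\mathfrak b\oplus\mathfrak c$. Here $\mathfrak c$ is spanned by the vectors of $\mathbb CK$ orthogonal to all $\alpha_i$, and by the $e^\gamma$ for roots $\gamma\in K$ orthogonal to all $\alpha_i$.

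By maximality, $\tau'=1$ on $\mathfrak c$. Thus $\mathfrak b$ is a Cartan subspace for $\tau'$. So is $g(\mathbb CK)$, and therefore $r=8$. Now $4=\frac12\sum\langle\alpha_i,\beta\rangle^2$ forces $\beta=\frac12\sum\pm\alpha_i$. The only roots of $K_0=\mathbb Z\beta+\sum\mathbb Z\alpha_i$ are then the $\pm\alpha_i$. Consequently
$$ge\in V_{K_0}^+,\qquad (V_{K_0}^+)_1=\mathfrak b .$$

**Step 3: removing the roots.** By Step 1, both $g^{-1}\mathfrak b$ and $\mathbb CK$ are Cartan subspaces for $\theta$ in $\mathfrak k$. Choose $k$ in the group generated by $\exp\mathfrak k^\theta$ with $kg^{-1}\mathfrak b=\mathbb CK$. The subalgebra $Q=kg^{-1}V_{K_0}^+$ of $V_K$ contains $ke$, and $Q_1=\mathbb CK$.

As a module for the Heisenberg algebra of $\mathbb CK$, the space $Q$ is a sum of Fock spaces. So it contains $e^\alpha$ for every $\alpha$ in the support of $ke$. This support is closed under negation because $ke\in V_L^+$. Hence $Q$ contains $e^\alpha$ for all $\alpha\in S(ke)$. Since $Q_1=\mathbb CK$, the lattice $S(ke)$ has no roots.

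By Lemma 2.1(3) and Theorem A(3), $ke=e_{M,\chi}$ with $M\in\mathcal S(L)$. Invariance under $\theta$ gives $\chi^2=1$. ∎

## 5. Tricritical vectors with $V_2\cap V[3/2]\ne0$

From now on $L$ has no roots. The symbols $\ell_n,A,c_\alpha,w_\alpha,\tau,\sigma$ refer to a tricritical vector $f$.

Let $N=\mathcal L(\frac7{10},0)\oplus\mathcal L(\frac7{10},\frac32)$ be the simple Neveu–Schwarz superalgebra, with supercurrent $G(z)$. The *2A-algebra* is the even part of the tensor product of $N$ with one free fermion:
$$U=\mathcal L(\tfrac7{10},0)\otimes\mathcal L(\tfrac12,0)\ \oplus\ \mathcal L(\tfrac7{10},\tfrac32)\otimes\mathcal L(\tfrac12,\tfrac12).$$
We recall its properties [LYY, LY]. It has three Ising vectors $e_1,e_2,e_3$, any two of which generate it. Each $\tau_{e_i}$ is trivial on $U$. For $\{i,j,k\}=\{1,2,3\}$,
$$(e_i,e_j)=\tfrac1{32},\qquad e_i\cdot e_j=\tfrac14(e_i+e_j-e_k).$$
With suitable numbering, the conformal vector of the first factor is
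$$f=\tfrac45(e_2+e_3)-\tfrac15e_1,\qquad\text{and}\qquad f\cdot(e_2-e_3)=\tfrac32(e_2-e_3).\tag{6}$$
Conversely, in a real VOA with $V_0=\mathbb R\mathbf 1$, $V_1=0$ and positive definite invariant form, two Ising vectors with inner product $\frac1{32}$ generate a 2A-algebra [Sa], [Y, Lemma 4.7].

**Lemma 5.1.** *Let $V$ be $V_L$ or the moonshine VOA $V^\natural$, and let $f\in V$ be tricritical. If $u\in V_2\cap V[3/2]$ and $(u,u)\ne0$, then $f$ and $u$ generate a copy of $U$ in which (6) holds and $u\in\mathbb C(e_2-e_3)$.*

*Proof.* The space $V[3/2]$ vanishes in weights below $2$. So $u$ is a highest weight vector for the $\ell_n$. Since $L_1-\ell_1$ commutes with the $\ell_n$, also $L_1u=0$. Hence $u_{(3)}u=(u,u)\mathbf 1$.

Write $V[0]\oplus V[3/2]=N^0\otimes C^0\oplus N^1\otimes C^1$, where $N^0,N^1$ are the two summands of $N$ and the $C^j$ are multiplicity spaces. The relevant spaces of Virasoro intertwining operators are one-dimensional. So on this subalgebra
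$$Y(u,z)=G(z)\otimes\psi(z)$$
for an odd field $\psi(z)$ on $C^0\oplus C^1$.

The series $\Gamma(z,w)=(z-w)^3G(z)G(w)$ is symmetric, and $\Gamma(z,z)$ is a nonzero scalar. Its matrix coefficients on either $N^j$ are Laurent polynomials. We claim they have no common zero in $(\mathbb C^\times)^2$. This is clear on the diagonal. Off the diagonal, commuting with $\ell_{-1}$ and $\ell_0$ shows that the span of the matrix coefficients of $G(z)G(w)$ is stable under $\partial_z+\partial_w$ and $z\partial_z+w\partial_w$. These vector fields are independent there. A common zero would therefore be a zero of infinite order, which is impossible. So the coefficients generate the unit ideal of $\mathbb C[z^{\pm1},w^{\pm1}]$.

The locality relation $(z-w)^4[Y(u,z),Y(u,w)]=0$ reads
$$\Gamma(z,w)\otimes(z-w)\{\psi(z),\psi(w)\}=0.$$
Hence $(z-w)\{\psi(z),\psi(w)\}=0$. At $z=w$, the product $(z-w)^4Y(u,z)Y(u,w)$ equals the nonzero scalar $(u,u)$. So $\{\psi(z),\psi(w)\}$ is a nonzero constant times the delta function.

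Thus $\psi$ is a free fermion, and it generates the fermionic Fock space from the vacuum. Up to rescaling, which absorbs the sign convention for super tensor products, $Y(f,z)$ and $Y(u,z)$ are the generating fields of $U$. ∎

**Proposition 5.2.** *If $V_2\cap V[3/2]\neq0$, then $f$ is of one of the first four types in Theorem C. Each of these types occurs. The vectors so obtained with a given support lattice $K$ are conjugate under $\operatorname{Aut}(V_K)$.*

*Proof.* The form is nondegenerate on $V_2\cap V[3/2]$, so Lemma 5.1 gives (6). By Theorem A(3), $e_i=e_{M_i,\chi_i}$. Let $P_i$ be the orthogonal projection onto $\mathbb CM_i$. Then $e_i$ acts on $\mathfrak h$ as $A_i=\frac12P_i$ or $\frac1{16}P_i$, according to the rank of $M_i$, and
$$A=\tfrac45(A_2+A_3)-\tfrac15A_1.\tag{7}$$
In each case below, (7) gives the spectrum in the table.

*Case 1: two of the $M_i$ have rank one.* Call them $\mathbb Z\alpha$ and $\mathbb Z\beta$. They are distinct, since otherwise $A$ would have the eigenvalue $\frac7{10}$. The inner product of the two Ising vectors is $\langle\alpha,\beta\rangle^2/128$, so $\langle\alpha,\beta\rangle=\pm2$. Hence $U\subset V_{\sqrt2A_2}$, all three $M_i$ have rank one, and $S(f)\cong\sqrt2A_2$. The pair $(e_2,e_3)$ is unique up to isometries and the torus.

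In the remaining cases at least two $M_i$ have rank $8$. For such $i$, the involution $\tau_{e_i}$ acts on $\mathfrak h$ as $1-2P_i$ and fixes every $e_j$. So the three projections commute. No joint eigenvector lies in one $\mathbb CM_i$ of dimension $8$ and is orthogonal to the other two. Indeed, (7) would give the eigenvalue $\frac1{20}$ or $-\frac1{80}$, and neither is a highest weight.

*Case 2: exactly two of the $M_i$ have rank $8$.* If their spans differed, there would be two orthogonal joint eigenlines each lying in just one of these spans. One of the lines would be orthogonal to the rank one lattice, which was just excluded. Both lattices are primitive, so they are equal, say to $E$. Then $U\subset V_E$, and the third lattice is $\mathbb Z\alpha$ with $\alpha\in E^{(4)}$.

Normalize either one of the rank $8$ vectors to be $e_E$. The equation
$$\tfrac1{32}=(e_E,e_{\mathbb Z\alpha,\chi})=\tfrac1{64}+\tfrac1{128}\big(\chi(\alpha)+\chi(\alpha)^{-1}\big)$$
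gives $\chi=1$. By (2) and (3), the remaining Ising vector is $e_{E,\eta}$, where $\eta(\beta)=(-1)^{\langle\alpha,\beta\rangle/2}$.

If $e_1=e_{\mathbb Z\alpha}$, then (6) gives $f=e_M$ with $M=E\cap\alpha^\perp\cong\sqrt2E_7$. Otherwise we may take $e_1=e_E$, and (6) gives $S(f)=E$. Uniqueness follows because $O(E)$ is transitive on $E^{(4)}$.

*Case 3: all three have rank $8$.* No nonzero vector lies in all three spans, since $\frac7{80}$ is not a highest weight. So every joint eigenvector lies in exactly two spans or in none. The pairwise intersections therefore have dimension $4$.

Put $D=M_2\cap M_3$ and normalize $e_2=e_{M_2}$. Since $\tau_{e_2}$ fixes $e_3$ and equals $\theta$ on $V_D$, the coefficient of $e^\alpha$ in $e_3$ is $\pm\frac1{32}$ for $\alpha\in D^{(4)}$. Hence
$$\tfrac1{32}=(e_2,e_3)=\tfrac1{128}+\tfrac1{1024}\sum_{\alpha\in D^{(4)}}\pm1 ,$$
and the sum equals $24$. A simply laced root system of rank at most $4$ has at most $24$ roots, with equality only for $D_4$. So $D\cong\sqrt2D_4$ and all signs are positive. The same holds for each pair $M_i,M_j$. No coefficient cancels in (6), so $S(f)=M_2+M_3\cong\mathrm{DIH}_4(12)$.

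Isometric embeddings $D_4\to E_8$ form one $O(E_8)$-orbit, so the pair $(M_2,M_3)$ is unique up to isometry. Characters of $M_2$ and $M_3$ that agree on $D$ glue to a character of $M_2+M_3$. So $(e_2,e_3)$ is unique up to isometries and the torus.

*Existence.* In each case, take the two Ising vectors described with characters of values $\pm1$, chosen so that the signs of their coefficients agree on the intersection of the two lattices. They lie in the positive definite real form of the corresponding $V_K^+$ and have inner product $\frac1{32}$. So they generate $U$. ∎

## 6. Tricritical vectors with $V_2\cap V[3/2]=0$

**Proposition 6.1.** *Suppose $V_2\cap V[3/2]=0$, and put $K=S(f)$. Then either $K\cong\sqrt2E_7$ and $f=e_{K,\chi}$, or $K\cong\Lambda_{17}$ with the spectrum in Theorem C. In both cases $f$ is $T$-conjugate to a vector of $V_K^+$.*

We may assume $L=K$, so that $A$ is invertible. We use the fusion rules [W]
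$$\tfrac7{16}\times\tfrac7{16}=0+\tfrac32,\qquad \tfrac1{10}\times\tfrac1{10}=0+\tfrac35,$$
$$\tfrac1{10}\times\tfrac35=\tfrac1{10}+\tfrac32,\qquad \tfrac3{80}\times\tfrac3{80}=0+\tfrac1{10}+\tfrac35+\tfrac32 .$$

### Step 1: fourth moments

Let $Ay=\lambda y$ and $\langle y,y\rangle=1$. Put
$$u=\tfrac12y(-1)^2\mathbf 1,\qquad f''=y(0)^2f,\qquad \mu(y)=\sum_\alpha w_\alpha\langle\alpha,y\rangle^4=(f'',f'').$$
By (2), $(\ell_0-2\lambda)u=\frac12f''$.

The form $\phi(a,b,c)=(a\cdot b,c)$ is symmetric on weight two vectors killed by $L_1$. On $y(0)$-eigenvectors with eigenvalues $r,s,t$, it vanishes unless $r+s+t=0$. In that case $r^4+s^4+t^4=2(r^2s^2+s^2t^2+t^2r^2)$. Decomposing $f$ into $y(0)$-eigenvectors therefore gives
$$(\ell_0f'',f'')=\phi(f,f'',f'')=\tfrac12\phi(f,f,y(0)^4f)=(f,y(0)^4f)=\mu(y).$$
So the numbers $((\ell_0-2\lambda)^ku,u)$ for $k=0,1,2,3$ are
$$\tfrac12,\qquad0,\qquad\tfrac14\mu(y),\qquad\tfrac14(1-2\lambda)\mu(y).$$

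Since $\ell_1u=0$, the vector $u$ is a multiple of $f$ plus highest weight vectors. Their weights occur in $\lambda\times\lambda$ and differ from $\frac32$. Also $(u,f)=\lambda/2$ and $(f,f)=\frac7{20}$. Let $p$ be a polynomial of degree at most $3$ vanishing on those weights. Computing $2(p(\ell_0)u,u)$ in two ways gives
$$\tfrac{10}7\lambda^2p(2)=p(2\lambda)+\Big(\tfrac14p''(2\lambda)+\tfrac1{12}(1-2\lambda)p'''\Big)\mu(y).\tag{8}$$

- For $\lambda=\frac7{16}$, take $p=X$. Then (8) says $\lambda=\frac7{10}$. So $\frac7{16}$ is not an eigenvalue of $A$.
- For $\lambda=\frac1{10}$, take $p=X(X-\frac35)$. Then $\frac1{25}=-\frac2{25}+\frac12\mu(y)$, so $\mu(y)=\frac6{25}$.
- For $\lambda=\frac3{80}$, take $p=X(X-\frac1{10})(X-\frac35)$. Then $\frac{171}{16000}=\frac{63}{64000}+\frac9{40}\mu(y)$, so $\mu(y)=\frac{69}{1600}$.

### Step 2: the spectrum

If $\frac35$ is an eigenvalue, then $\operatorname{tr}A=\frac7{10}$ forces the spectrum $\{\frac1{10},\frac35\}$. Let $x,y$ be corresponding eigenvectors. The vector $x(-1)y$ is killed by $\ell_1$ and lies in $V[1/10]$, so it has $\ell_0$-eigenvalue $\frac1{10}$. But by (2), the Heisenberg component of $\ell_0x(-1)y$ is $\frac7{10}x(-1)y$. This is a contradiction.

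So the only eigenvalues are $\frac1{10}$ and $\frac3{80}$, with multiplicities $a$ and $d$ satisfying $8a+3d=56$. Thus $(a,d)$ is $(7,0)$, $(4,8)$ or $(1,16)$.

Let $\nu_\alpha$ be the norm of the projection of $\alpha\in K^{(4)}$ onto the $\frac1{10}$-eigenspace. The other projection has norm $4-\nu_\alpha$. Take traces in (4), and apply the squared Laplacian to the quartic identities of Step 1. This gives
$$\sum w_\alpha\nu_\alpha=\tfrac9{50}a,\qquad\sum w_\alpha\nu_\alpha^2=\tfrac2{25}a(a+2),$$
$$\sum w_\alpha(4-\nu_\alpha)=\tfrac{231}{3200}d,\qquad\sum w_\alpha(4-\nu_\alpha)^2=\tfrac{23}{1600}d(d+2).$$
Each line computes $\sum w_\alpha\nu_\alpha(4-\nu_\alpha)$. For $(a,d)=(4,8)$ the two answers are $\frac{24}{25}$ and $\frac{29}{25}$, so this case is impossible.

If $(a,d)=(7,0)$, then $\tau$ lies in $T$ and fixes $f$. Since $K=S(f)$, we get $\tau=1$. Lemma 2.3 applies with $s=\sigma$ and $\lambda=\frac1{10}$. It gives a root system of rank $7$ with $126$ roots. So $K\cong\sqrt2E_7$ and $f=e_{K,\chi}$.

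### Step 3: an Ising vector commuting with $f$

Now let $(a,d)=(1,16)$. The involution $\tau$ induces an isometry of $K$. Write its $(+1)$- and $(-1)$-eigenspaces as $\mathbb Cx$ and $W$, with $x$ a real unit vector.

For $\alpha\in K^{(4)}$ put $t=\langle\alpha,x\rangle$. The vectors $\alpha\pm\tau\alpha\in K$ have norms $4t^2$ and $16-4t^2$. Since $K$ is even and has no roots,
$$t^2\in\{0,1,\tfrac32,2,\tfrac52,3,4\}.$$
All the vectors $2tx$ lie in a lattice of rank one. So ratios of nonzero values of $t^2$ are rational squares.

By Step 2, $\sum w_\alpha t^2=\frac9{50}$ and $\sum w_\alpha t^4=\frac6{25}$. The ratio $\frac43$ is not in the list, so at least two nonzero values of $t^2$ occur. They must be $1$ and $4$. Consequently
$$\langle K,x\rangle=\mathbb Z,\qquad \delta:=2x\in K^{(4)},\qquad 24w_\delta=\tfrac6{25}-\tfrac9{50}.$$
So $w_\delta=\frac1{400}$. Conjugate by $T$ so that $c_{\pm\delta}=\frac1{20}$.

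Write $f=\sum_{t=-2}^2f_t$ by $x(0)$-eigenvalue. Then $\tau f_t=f_t$. Since $\sigma x=-x$, also $\sigma f_t=f_{-t}$. Hence $F=e^\delta-e^{-\delta}$ lies in $V[1/10]$. We have $\ell_1F=-\frac15x$, so (1) and (5) give
$$\ell_0F=\tfrac1{10}F+x(0)f-\tfrac1{10}x(-2)\mathbf 1 .$$
The components with $t=\pm1$ say that $f_{\mp1}\cdot e^{\pm\delta}=f_{\pm1}$. By (2) and (3), both $\ell_0\,x(-1)^2\mathbf 1$ and $\ell_0(e^\delta+e^{-\delta})$ now equal
$$\tfrac15x(-1)^2\mathbf 1+f_1+f_{-1}+\tfrac15(e^\delta+e^{-\delta}).$$
So the Ising vector $e'=\frac14\big(x(-1)^2\mathbf 1-e^\delta-e^{-\delta}\big)$ is killed by $\ell_0$. It therefore commutes with $f$.

Since $\langle\delta,K\rangle=2\mathbb Z$, we have $\tau_{e'}=1$. Thus $\rho=\sigma_{e'}$ is an automorphism of $V_K$. It fixes $f$, commutes with $\tau$, and acts on $\mathfrak h$ as the reflection in $x$. The product $\tau\rho$ is a lift of $-1$ fixing $f$. So $f$ is $T$-conjugate into $V_K^+$.

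### Step 4: the lattice

Let $O$ be the orthogonal projection of $K$ to $W$. It is an integral lattice of rank $16$, and
$$K=\{tx+v:\ t\in\mathbb Z,\ v\in O,\ t\equiv\langle v,v\rangle \bmod 2\}.$$
Since $K$ has no roots, $O$ has minimum $3$. Let $n$ be the number of pairs $\pm v$ of norm $3$ in $O$.

Consider
$$Z=\{b\in V_2:\ \tau b=\rho b=-b\}.$$
The corresponding subspace of $V_1$ is zero, so $\ell_1Z=0$. Thus $\ell_0$ is diagonalizable on $Z$ with eigenvalues in $\{\frac3{80},\frac7{16}\}$. Therefore
$$\operatorname{tr}_Z(\ell_0-\tfrac3{80})=\tfrac25\operatorname{rank}_Z(\ell_0-\tfrac3{80}).\tag{9}$$

The vectors $e^\alpha$ with $\alpha\perp x$ are fixed by $\rho$, and $e^{\pm\delta}$ are fixed by $\tau$. So $Z$ is the direct sum of $x(-1)W$ and the $n$ lines spanned by
$$b_v=(1-\tau)(1-\rho)e^{x+v},$$
one for each pair $\pm v$ of norm $3$. By (2), the diagonal block of $\ell_0-\frac3{80}$ on $x(-1)W$ is $\frac1{10}I_{16}$. So the rank in (9) is at least $16$.

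To find the other diagonal entries, put $\alpha=x+v$. On the span of $e^\alpha$ and $e^{\alpha-\delta}$, the operator $J=(e^\delta+e^{-\delta})_{(1)}$ satisfies $J^2=1$ and $e'_{(1)}=\frac14(1-J)$. Hence $\rho=J$ there, and $e^\delta\cdot\rho e^\alpha=e^\alpha$. The vectors $\alpha-\tau\alpha$ and $2\alpha$ have norms $12$ and $16$, so the terms $\tau e^\alpha$ and $\tau\rho e^\alpha$ contribute nothing to the coefficient of $e^\alpha$ in $\ell_0b_v$. By (3), that coefficient is
$$\tfrac12\big(\tfrac1{10}+\tfrac9{80}\big)-\tfrac1{20}=\tfrac9{160}.$$
Now (9) gives $\frac85+\frac{3n}{160}\ge\frac{32}5$, that is, $n\geq256$.

The reverse inequality is a Delsarte–Goethals–Seidel bound [DGS]. The cosines $s$ between distinct minimal lines of $O$ are $0$ or $\pm\frac13$. In dimension $16$, the monic Gegenbauer polynomials of degrees $2$ and $4$ are $Q_2=s^2-\frac1{16}$ and $Q_4=s^4-\frac3{10}s^2+\frac1{120}$. They satisfy
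$$s^2(s^2-\tfrac19)=Q_4+\tfrac{17}{90}Q_2+\tfrac1{288}.$$
Sum over all ordered pairs of the $n$ lines. The sums of $Q_2$ and $Q_4$ are nonnegative, so $\frac89n\ge\frac{n^2}{288}$, that is, $n\le256$.

Thus $n=256$ and both sums vanish. The minimal vectors of $O$ therefore form a spherical $4$-design, which means that $O$ is strongly perfect. By Venkov [Ve, Théorème 7.4], the integral strongly perfect lattices of minimum $3$ are $O_1,O_7,O_{16},O_{22},O_{23}$, indexed by rank. So $O\cong O_{16}$ and $K\cong\Lambda_{17}$. This proves Proposition 6.1. ∎

## 7. Existence and uniqueness in rank 17

Write $V^\natural=V_\Lambda^+\oplus V_\Lambda^{T,+}$, and let $z$ be the involution with fixed space $V_\Lambda^+$. Let $C$ be its centralizer in the Monster. The elements of $C$ act on $V_\Lambda^+$ by automorphisms that extend to $V_\Lambda$ [FLM]. We use three further known results.

- **(M1)** The map $e\mapsto\tau_e$ is a bijection from the Ising vectors of $V^\natural$ to the class 2A [Mi, Hö]. Two Ising vectors generate $U$ exactly when the product of their involutions lies in 2A [Co, Sa].
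- **(M2)** The group $C$ has twelve orbits on 2A-involutions $t$. They are distinguished by the class of $tz$, which is one of 2A, 2B, 4A, 4B, 4C, 6A, 6C, 6F, 8B, 10A, 10B, 12C ([No]; a computer-assisted proof is in [HS]). Of these classes, only 4B squares into 2A. So the $t$ with $(tz)^2\in\mathrm{2A}$ form one nonempty orbit $\mathcal O$.
- **(M3)** For every tricritical $f\in V^\natural$, the $\frac32$-eigenspace of $f_{(1)}$ on $V_2^\natural$ is one-dimensional. This follows from Norton's trace formulae; see [Ma, §4].

**Lemma 7.1.** *If a tricritical vector $f\in V_\Lambda^+$ is of one of the first four types, then $f_{(1)}$ has a $\frac32$-eigenvector in $(V_\Lambda^+)_2$.*

*Proof.* Let $K=S(f)$. First suppose $K\cong\sqrt2E_7$. We show that $K$ lies in a sublattice $K'\cong\sqrt2E_8$ of $\Lambda$.

The lattice $K$ is generated by the vectors $\varepsilon_i\pm\varepsilon_j$ ($i,j\le6$), where the $\varepsilon_i$ are orthogonal of norm $2$, and by one norm $4$ vector $\gamma$ whose six $\varepsilon_i$-coordinates are $\pm\frac12$. The norm $8$ vectors $2\varepsilon_i$ are congruent modulo $2\Lambda$, so they belong to a coordinate frame of $\Lambda$ [CS]. In this frame the minimal vectors have shapes $(\pm1)^2$, $(\pm\frac12)^8$ and $(\pm\frac34)(\pm\frac14)^{23}$. So $\gamma$ is supported on an octad. Take $K'$ to be the sublattice supported on that octad.

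For the other three types put $K'=K$.

By the proofs of Propositions 5.2 and 6.1, $f=\chi f_0$ for some $\chi\in\operatorname{Hom}(K,\mathbb C^\times)$, where $f_0$ is the vector (6) of a 2A-algebra $U_0\subset V_{K'}^+$. Both $f$ and $f_0$ are fixed by $\theta$, and their support generates $K$. Hence $\chi^2=1$. Extend $\chi$ to a character of $K'$ with values $\pm1$. Then $\chi U_0\subset V_\Lambda^+$ contains the required eigenvector. ∎

**Existence.** Choose an Ising vector $e_2\in V^\natural$ with $\tau_{e_2}\in\mathcal O$, and put $e_3=ze_2$. Then $\tau_{e_2}\tau_{e_3}=(\tau_{e_2}z)^2$ lies in 2A, so $e_2$ and $e_3$ generate $U$. The vector $f$ in (6) is fixed by $z$, so $f\in V_\Lambda^+$.

By (M3), its $\frac32$-eigenspace in $V_2^\natural$ is spanned by $e_2-e_3$, which $z$ negates. By Lemma 7.1, $f$ is not of the first four types. Hence $S(f)\cong\Lambda_{17}$. In particular, $\Lambda_{17}$ embeds in $\Lambda$.

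**Uniqueness.** Fix $K\cong\Lambda_{17}$ in $\Lambda$, and let $f,f'$ be tricritical vectors with support lattice $K$. By Proposition 6.1, we may assume both lie in $V_K^+\subset V^\natural$.

By Proposition 5.2, $f_{(1)}$ has no $\frac32$-eigenvector in $(V_\Lambda)_2$. So $z$ negates the $\frac32$-eigenline given by (M3). This line is nonisotropic, because the form is nondegenerate on each eigenspace. By Lemma 5.1, it generates with $f$ a copy of $U$, in which $z$ interchanges $e_2$ and $e_3$. Thus $\tau_{e_2}\in\mathcal O$, and (6) becomes
$$f=\tfrac35(e_2+ze_2)+\tfrac45\,e_2\cdot ze_2 .$$

The same holds for $f'$. By (M1) and (M2), some element of $C$ carries $f$ to $f'$. Its action on $V_\Lambda^+$ extends to an automorphism of $V_\Lambda$. This automorphism carries $S(f)=K$ to $S(f')=K$, so it restricts to an automorphism of $V_K$.

Together with Propositions 5.2 and 6.1, this proves Theorem C. ∎
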